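\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[unicode,hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\infsub}[1]{{[#1]^\omega}}
\newcommand{\A}{\mathcal A}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\res}{{\upharpoonright}}

\newenvironment{claimproof}[1]{%
  \renewcommand{\qedsymbol}{{\tiny Claim #1} \(\square\)}%
  \begin{proof}[Proof of Claim #1]}{\end{proof}}

\title{A one-coloring proof of Mathias's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Luo and Zhang showed in $\ZF$ that $\omega\longrightarrow(\omega)^\omega_2$
rules out infinite maximal almost disjoint families. We give a short proof of
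their theorem, in its full pointclass form, using a single coloring.
\end{abstract}

\maketitle

\section{Introduction}

By Ramsey's theorem, however the $n$-element subsets of
$\omega=\{0,1,2,\ldots\}$ are given two colors, some infinite set has all its
$n$-element subsets in one color. For colorings of $\infsub\omega$, the space
of infinite subsets of $\omega$, the outcome depends on how the coloring is
obtained.

A subset of $\infsub\omega$ is called \emph{Ramsey} when the coloring it
defines has an infinite homogeneous set, and
$\omega\longrightarrow(\omega)^\omega_2$ abbreviates the assertion that all
subsets are Ramsey. This assertion contradicts the Axiom of Choice
(Erd\H os and Rado~\cite{ER}). On the other hand, Borel sets are Ramsey
(Galvin and Prikry~\cite{GP}), so are analytic sets (Silver~\cite{Silver}),
and so are all sets in Solovay's model~\cite{Solovay} (Mathias~\cite{Happy}).

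Infinite maximal almost disjoint (MAD) families are another product of choice.
Mathias proved that none is analytic~\cite[Corollary~4.7]{Happy}, and he
raised two problems, which we phrase as assertions.

\begin{conj}[\cite{Happy}]\label{conj}
\leavevmode
\begin{enumerate}[label=(\arabic*),font=\upshape]
\item Solovay's model contains no infinite MAD family.
\item Over $\ZF$ with dependent choice for reals,
$\omega\longrightarrow(\omega)^\omega_2$ excludes infinite MAD families.
\end{enumerate}
\end{conj}

Part (1) is a theorem of T\"ornquist~\cite{Tornquist}. Neeman and
Norwood~\cite{NN} reached the same conclusion from determinacy hypotheses, and
Horowitz and Shelah~\cite{HS} found a model without infinite MAD families that
requires no large cardinal.

Schrittesser and T\"ornquist~\cite{ST} obtained part (2) with the help of
dependent choice ($\DC$) and a uniformization principle. He, Luo and Zhang
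removed uniformization, and they also dispensed with choice
altogether~\cite{HLZ}; see~\cite{HLZ2} for a version under countable choice
for reals, with extensions to other maximal objects. Following~\cite{HLZ}, call
a class $\Gamma$ of subsets of Polish spaces a \emph{good pointclass} if it
includes the clopen sets and is preserved by continuous preimages, continuous
images and bounded universal number quantification. The last operation takes
$Q\subseteq X\times\omega$ to $\{(u,k):\forall j\le k\ (u,j)\in Q\}$. The
purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[$\ZF$; He--Luo--Zhang~\cite{HLZ}]\label{thm:main}
Suppose that $\Gamma$ is a good pointclass and that all subsets of
$\infsub\omega$ belonging to $\Gamma$ are Ramsey. Then no infinite MAD family
belongs to $\Gamma$.
\end{thm}

Since the class of all subsets of Polish spaces is good, this contains
Conjecture~\ref{conj}(2).

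The proof in~\cite{HLZ} consists of two separate arguments, each with its own
non-Ramsey set. If the family contains an injective $\omega$-sequence, that
sequence is made disjoint and used to code pairs of integers; one then builds,
by recursion, a set whose code is split by a member of the family. If there is
no such sequence, one studies a decreasing sequence of dense sets, defined by
repeatedly enumerating the complement of finitely many members, and proves that
its intersection is empty.

The idea here is to feed the first coding into the second, and then to change
just three points of a homogeneous set. We fix a sequence $\langle B_m\rangle$
in the family, injective \emph{if possible}, and define one coloring from it.
Given a homogeneous set, we replace an initial segment of it by a triple
$k<m<n$. Varying $k$ produces an injective sequence in the family, so
$\langle B_m\rangle$ was injective after all. Varying $n$ shows that the $B_m$
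all equal the first term of that sequence, which is absurd. Thus one density
argument and one homogeneity argument suffice, and the disjoint refinement, the
splitting recursion and the second coloring are not needed.

Both codings are due to He, Luo and Zhang, as is the use of $\min x$ to
prescribe the length of a witness; Claim~\ref{claim} below is a form of their
density and uniqueness claims. Their coding of pairs modifies the tilde
operator of~\cite{ST} and draws on Mathias~\cite{Rare}. Invariance under finite
changes was already the guiding idea of~\cite{ST}. What is new is the combined
coloring and the three-point argument. No result from these papers is assumed
in the proof.

\section{Proof of the main theorem}

We work in $\ZF$. An infinite set $X\subseteq\omega$ is listed in increasing
order as $X(0),X(1),\ldots$, so that $X(n)\ge n$. Its infinite subsets form the
set $\infsub X$. The topology on $\infsub\omega$ is the one induced by
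$2^\omega$, and $X\subseteq^*Y$ means that $X\setminus Y$ is finite. A finite
sequence $s$ has length $|s|$, entries $s_0,\ldots,s_{|s|-1}$ and initial
segments $s\res j$.

\begin{defn}
We call $P\subseteq\infsub\omega$ \emph{Ramsey} when, for some
$H\in\infsub\omega$, the set $\infsub H$ is contained in $P$ or disjoint
from $P$.
\end{defn}

\begin{defn}
A \emph{MAD family} is a set $\A\subseteq\infsub\omega$ such that distinct
members of $\A$ have finite intersection (\emph{almost disjointness}) and each
infinite subset of $\omega$ meets some member of $\A$ in an infinite set
(\emph{maximality}).
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\A\in\Gamma$ be an infinite MAD family. We find a set in $\Gamma$ that is
not Ramsey. For $s\in\A^{<\omega}$ put
\[
R_s=\omega\setminus\bigcup_{j<|s|}s_j,
\qquad
C_s=\{n\in\omega:\ \forall j<|s|\ \ R_{s\res j}(n)\in s_j\}.
\]
Here $R_s$ is infinite, because it almost contains any member of $\A$ not
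listed in $s$. If $|s|>0$, then $C_s\subseteq s_0$. If $C_s\neq\emptyset$, then
$s$ is injective, since $R_{s\res j}(n)\in s_j\setminus s_i$ for $n\in C_s$ and
$i<j<|s|$.

\begin{claim}\label{claim}
\leavevmode
\begin{enumerate}[label=(\arabic*),font=\upshape]
\item Given $Y\in\infsub\omega$ and $k\in\omega$, there is $s\in\A^k$ with
$Y\cap C_s$ infinite.
\item If $C_s\cap C_t$ is infinite, then one of $s,t$ extends the other.
\end{enumerate}
\end{claim}

\begin{claimproof}{\ref{claim}}
(1) Use induction on $k$, starting from $C_\emptyset=\omega$. If $Y\cap C_s$ is
infinite, then by maximality some $A\in\A$ contains $R_s(n)$ for infinitely
many $n\in Y\cap C_s$. These $n$ lie in $Y\cap C_{s^\frown A}$.

(2) If $s$ and $t$ first disagree at $j$, then $n\mapsto R_{s\res j}(n)$
injects $C_s\cap C_t$ into the finite set $s_j\cap t_j$.
\end{claimproof}

Fix a sequence $\langle B_m:m\in\omega\rangle$ of members of $\A$, taking it to
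be injective if an injective one exists. For $x\in\infsub\omega$ let
\[
\widetilde x=\{B_{x(2i+1)}(x(2i+2)):i\in\omega\},
\]
which is infinite because $B_m(n)\ge n$. Our set is
\[
P=\{x\in\infsub\omega:\ \exists s\in\A^{x(0)+1}\ \ \widetilde x\subseteq C_s\}.
\]

To see that $P\in\Gamma$, consider pairs
$(x,u)\in\infsub\omega\times(\infsub\omega)^\omega$. The set $W$ of those with
$u_j\in\A$ for all $j\le x(0)$ is in $\Gamma$, by continuous preimages and one
bounded quantifier. Let $Z$ be the set of those for which there are no
$j\le x(0)$, $n\in\widetilde x$ and $p\notin u_j$ such that $p$ is the element
of index $n$ in $\omega\setminus\bigcup_{i<j}u_i$. A violation is witnessed by
finitely many bits of $x$ and $u$. So $Z$ is closed in a copy of Baire space,
and hence Polish (leftmost branches give a countable dense set). Now $P$ is
obtained by pulling $W$ back to $Z$ along the inclusion and projecting to the
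first coordinate. Thus $P\in\Gamma$.

It remains to check that no $H\in\infsub\omega$ is homogeneous for $P$.

\begin{itemize}[leftmargin=2em,itemsep=\medskipamount]
\item \emph{$\infsub H$ meets $P$.} By Claim~\ref{claim}(1), there is
$s\in\A^{H(0)+1}$ with $\widetilde H\cap C_s$ infinite. Let $x$ consist of
$H(0)$ and of those pairs $H(2i+1),H(2i+2)$ for which
$B_{H(2i+1)}(H(2i+2))\in C_s$. Then $x\in\infsub H$, $x(0)=H(0)$ and
$\widetilde x\subseteq C_s$, so $x\in P$.

\item \emph{$\infsub H$ is not contained in $P$.} Assume that it is. By
Claim~\ref{claim}(2), the sequences $s\in\A^{<\omega}$ with
$\widetilde H\subseteq^*C_s$ form a chain. Each is injective, so their union
$a$ is an injective sequence in $\A$, of length at most $\omega$. Given
$k<m<n$ in $H$, consider
\[
x=\{k,m,n\}\cup\{H(i):i>2n\}.
\]
From $H(2n+1)$ on, the elements of $x$ are paired just as they are in $H$.
Hence $\widetilde x$ contains $B_m(n)$ and all but finitely many elements of
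$\widetilde H$. A witness $s$ for $x\in P$ is therefore an initial segment of
$a$, and $B_m(n)\in C_s\subseteq s_0$. Consequently,
\[
a\text{ has length greater than }k
\qquad\text{and}\qquad
B_m(n)\in a_0.
\]
As $k\in H$ is arbitrary, $a$ is infinite. So $\A$ has an injective
$\omega$-sequence, and $\langle B_m:m\in\omega\rangle$ was chosen injective.
But letting $n$ vary shows that $B_m\cap a_0$ is infinite for every $m\in H$
above $H(0)$. Almost disjointness gives $B_{H(1)}=a_0=B_{H(2)}$, a
contradiction.
\end{itemize}

Hence $P$ belongs to $\Gamma$ and is not Ramsey.
\end{proof}

The familiar applications follow as in~\cite{HLZ}. In the first and the last we
assume $\DC$, so as to quote the Ramsey theorems in their usual setting, and we
use that $\boldsymbol\Sigma^1_n$ is good for $n\ge1$
(see~\cite[Section~1E]{Moschovakis}).

\begin{cor}[\cite{Happy}]
An infinite MAD family cannot be analytic.
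\end{cor}

\begin{proof}
Analytic sets are Ramsey~\cite{Silver}, so $\boldsymbol\Sigma^1_1$ satisfies
the hypothesis of Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}[\cite{Tornquist}]
In Solovay's model every MAD family is finite.
\end{cor}

\begin{proof}
The model satisfies $\omega\longrightarrow(\omega)^\omega_2$~\cite{Happy}, so
the theorem applies there to the class of all sets.
\end{proof}

\begin{cor}[\cite{NN}]
Under projective determinacy, an infinite MAD family cannot be projective.
\end{cor}

\begin{proof}
This hypothesis makes all projective sets Ramsey~\cite{HK}, so the theorem
applies to each $\boldsymbol\Sigma^1_n$.
\end{proof}

\end{document}
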